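\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}

\title{Commitment Gap beyond Correlation Gap:\\ Tight Bounds for Arbitrary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Costly Information Combinatorial Selection (CICS), each of $n$ alternatives is explored through its own Markov decision process, and the goal is to select a feasible set of maximum value net of exploration costs. A committing policy fixes its actions inside every process in advance. The commitment gap is the fraction of the optimal utility that such policies retain. Chawla, Christou and Dang bound it through the ex ante relaxation. This gives constants for matroids, matchings and knapsacks, but certifies only $O(1/\sqrt n)$ for some constraints.

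We prove that the worst-case commitment gap over all downward-closed constraints is $\Theta(\log\log n/\log n)$. The guarantee is attained by random commitments that depend only on the individual process and on $n$. The matching hard instance has identical processes, no costs, and one decision per process. We also show that abandoning commitment does not let efficient algorithms beat this ratio. Given a linear optimization oracle for the constraint, a ratio of $\omega(\log\log n/\log n)$ requires more than $\exp(n^{1/5})$ queries, even for classical Pandora's boxes. Polynomial time suffices for $\Omega(\log\log n/\log n)$ on Markov chains and for $\Omega(1/\log n)$ on arbitrary processes.
\end{abstract}

\section{Introduction}

Choosing well often requires paying for information first. A company that can develop only certain combinations of drilling sites must decide which sites to survey, by which methods, and when to stop. Costly Information Combinatorial Selection (CICS)~\cite{CCHS24,BLW25} models such problems by giving each of $n$ alternatives its own Markov decision process (MDP). A policy interleaves costly actions in these MDPs and finally selects a feasible set of alternatives that have reached terminal states. Weitzman's Pandora's Box problem~\cite{W79} is the case of one action per alternative and a single selection.

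The best action for one alternative may depend on everything learned about the others. A \textbf{committing policy} gives up this dependence. It chooses an action for every state of every MDP beforehand, and afterwards decides only which MDP to advance and what to select. The \textbf{commitment gap} is the ratio between the utilities of the best committing policy and the best policy. Chawla, Christou and Dang~\cite{CCD25} showed that it is at least the ratio of the best ex ante free-order prophet inequality for the constraint, and so is constant for matroids, matchings and knapsacks. They also showed that it is unbounded for minimization. For maximization, the general picture remained open. Their bound can be polynomially small, yet to our knowledge no instance ruled out a universal constant.

We settle this question. \textbf{The worst-case commitment gap over downward-closed constraints on $n$ alternatives is $\Theta(\log\log n/\log n)$.} We also determine what efficient algorithms can achieve, up to a constant for Markov chains and up to a $\log\log n$ factor for MDPs. Table~\ref{tab} summarizes the results.

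\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
 & Guarantee & Barrier\\ \hline
Commitment gap & $\Omega\big(\frac{\log\log n}{\log n}\big)$, Theorem~\ref{thm:upper} & $O\big(\frac{\log\log n}{\log n}\big)$, Theorem~\ref{thm:lower}\\ \hline
Polynomial time, Markov chains & $\Omega\big(\frac{\log\log n}{\log n}\big)$, Theorem~\ref{thm:eff} & $O\big(\frac{\log\log n}{\log n}\big)$, Theorem~\ref{thm:oracle}\\ \hline
Polynomial time, MDPs & $\Omega\big(\frac{1}{\log n}\big)$, Theorem~\ref{thm:eff} & $O\big(\frac{\log\log n}{\log n}\big)$, Theorem~\ref{thm:oracle}\\ \hline
\end{tabular}
\caption{Worst-case ratios over all downward-closed constraints. The last two rows assume a linear optimization oracle, and their barriers apply to all policies.}
\label{tab}
\end{table}

\subsubsection*{Leaving the Ex Ante Relaxation}

The ex ante benchmark cannot give our guarantee. Split the alternatives into $\sqrt n$ blocks of size $\sqrt n$, allow any subset of one block, and let each value be $1$ with probability $1/\sqrt n$ and $0$ otherwise. The ex ante optimum is $\sqrt n$, while an online algorithm earns at most $2$.

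We compare instead with the ex post optimum over Whittle's surrogate values. Our commitments are \emph{threshold policies}: an alternative is explored as if accepting it cost a fixed price. An online algorithm would normally adapt this price to what it has already accepted. We show that a price drawn in advance from a suitable distribution is enough. The distribution depends only on the MDP and on $n$. Thus the optimal worst-case guarantee is attained by the composable, local commitments sought in~\cite{CCHS24}, with the same distribution serving every constraint.

\subsubsection*{Why No Constant Is Possible}

In our hard instance every alternative offers $D$ free actions. Action $d$ produces a value on the $d$-th of $D$ decreasing scales, and its mean is proportional to $2^d$. Feasible sets are built in $D$ levels. At each level, half of the remaining alternatives become available, and which half depends on the sets selected so far. An adaptive policy waits until an alternative becomes available at some level $d$ and then takes action $d$. A commitment to action $d$ is right with probability $2^{-d}$, so all commitments are about equally good, and each recovers an $O(1/D)$ fraction of the optimum.

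A committing policy could try to steer the levels, either by fixing the early selections in advance or by choosing them in hindsight. The first forfeits the value of those selections. The second fails because the halvings are nested, so few choices affect the alternatives committed to a large scale.

\subsubsection*{Computational Considerations}

The commitments of Theorem~\ref{thm:upper} can be sampled efficiently, but the policy that schedules them is an exponential-size dynamic program. For efficient algorithms we assume a linear optimization oracle for the constraint. This is polynomially equivalent~\cite{GLS88} to the separation oracle assumed in~\cite{CCD25}. Repeatedly optimizing against one sample then gives the guarantees in the last two rows of Table~\ref{tab}.

Theorem~\ref{thm:oracle} shows that a logarithmic loss is unavoidable in this model, even without any choice of actions. Singla~\cite{S18} showed that greedy algorithms for a deterministic selection problem carry over to its Pandora's Box version without loss. Our result shows that an exact optimizer, used as a black box, does not. We leave open the $\log\log n$ factor in the last row of the table.

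\subsection{Related Work}

\subsubsection*{Selection with Costly Information}

Surrogate values reduce Markov chain instances to selection problems with free information~\cite{DTW03,S18,GJSS19}. For MDPs they give only an upper bound, the Whittle integral~\cite{W80,BS13}, which was brought to CICS in~\cite{CCHS24}. Bowers, Lindgren and Waggoner~\cite{BLW25} introduced the ex ante approach and the use of posted prices inside an MDP. The constants of~\cite{CCD25} remain better than our bounds for the structured constraints treated there. For general constraints, online rounding of ex ante solutions has worst-case ratio $\Theta(1/\sqrt n)$~\cite{ANN26}.

\subsubsection*{Prophet Inequalities for Downward-Closed Constraints}

Babaioff, Immorlica and Kleinberg~\cite{BIK07} showed that online selection can lose a factor $\Omega(\log n/\log\log n)$ against the ex post optimum. Their example says nothing about commitment, since a committing policy may inspect free information before selecting. Polylogarithmic guarantees are due to Rubinstein~\cite{R16} and to Rubinstein and Singla~\cite{RS26}. Zhang~\cite{Z26} recently proved the tight $O(\log n/\log\log n)$ bound for free order, using thresholds that adapt to earlier decisions.

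We build on these works in three places.
\begin{itemize}
\item Section~\ref{sec:upper} follows Zhang's route: assign each item a random scale, compare it with a variable that has an exponential tail, and process the scales in decreasing order. Lemma~\ref{lem:exp} is essentially his, and Lemma~\ref{lem:dom} is our version of his reduction. The added step is to make the thresholds non-adaptive.
\item Feasible sets whose later layers encode their earlier ones appear in the lower bounds of~\cite{RS26,Z26}, including a nested encoding in~\cite{Z26}. Those bounds restrict the arrival order or the set of probes. In Section~\ref{sec:lower}, every alternative is observed before anything is selected.
\item The algorithm in Section~\ref{sec:eff} adapts the sample-based, large-values-first algorithms of~\cite{R16,RS26}, along with their union bound over accepted sets.
\end{itemize}
Hiding a random set from an oracle is a standard technique (see, e.g.,~\cite{SF11}). To hide one from optimization queries, Section~\ref{sec:oracle} uses an $\varepsilon$-net~\cite{HW87}.

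\subsection{Organization}

Section~\ref{sec:cics} defines CICS and bounds its optimum. Sections~\ref{sec:upper} and~\ref{sec:lower} determine the commitment gap. Sections~\ref{sec:eff} and~\ref{sec:oracle} treat computation.

\section{Notation}

The constraint $\F\subseteq 2^{[n]}$ is downward closed. We write $x(S)=\sum_{i\in S}x_i$ and $A+i=A\cup\{i\}$, and $\log$ has base $2$. We assume that $n$ exceeds a suitable absolute constant, adding worthless alternatives if necessary. For nonnegative random variables $X_1,\dots,X_n$, independent unless stated otherwise, let
\[\Phi(X)=\E\Big[\max_{S\in\F}X(S)\Big].\]
We write $X_i\preceq X_i'$ if $\E(X_i-y)^+\le \E(X_i'-y)^+$ for all $y\ge0$. If $\{i\}\in\F$, then
\begin{equation}\label{eq:coord}
\max_{S\in\F}x(S)=\alpha+(x_i-\beta)^+,
\end{equation}
where $\alpha,\beta\ge0$ depend only on the other coordinates. Here $\alpha$ is the best value of a set avoiding $i$, and $\beta\geq 0$ by downward closure. Replacing one coordinate at a time gives the following.

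\begin{fact}\label{fact:mono}
If $X_i\preceq X_i'$ for all $i$, then $\Phi(X)\le\Phi(X')$.
\end{fact}

\begin{fact}\label{fact:max}
Suppose each of $Y_1,\dots,Y_N$ is a sum of independent variables in $[0,v]$. The sums may depend on each other. Then $\E\max_r(Y_r-2\E Y_r)^+\le v\ln(N+1)$.
\end{fact}
\begin{proof}
We have $\E e^{Y_r/v}\le e^{(e-1)\E Y_r/v}$. Hence $\E\exp(\max_r(Y_r-2\E Y_r)^+/v)\le N+1$, and Jensen's inequality applies.
\end{proof}

\section{Combinatorial Selection with Costly Information}\label{sec:cics}

We use the model of~\cite{CCD25}. Each alternative $i$ has a finite MDP, possibly with cycles, and a root state. An action at a non-terminal state has a nonnegative cost and leads to a random state. Each terminal state has a value. A policy repeatedly chooses an MDP and an action in it. At any time it may halt and collect the values of a set $S\in\F$ of MDPs that are in terminal states. Its utility is the expected value collected minus the expected cost. We write $\Opt$ for the optimal utility.

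\subsection*{Committing Policies}

\begin{definition}[Commitment Gap]
A commitment assigns a distribution over actions to every non-terminal state of every MDP.A committing policy fixes a commitment and draws all of its actions from it. The commitment gap of an instance with $\Opt>0$ is the best utility of a committing policy divided by $\Opt$.
\end{definition}

\subsection*{Local Games and Surrogate Values}

A local policy $\rho$ acts on one MDP until it either halts or accepts a terminal state. Let $q(\rho)$ be its acceptance probability and $u(\rho)$ its utility. For a price $y\ge0$, define
\[g_i(y)=\max_\rho\ \big(u(\rho)-y\,q(\rho)\big),\qquad \mu_i=g_i(0).\]
The maximum is attained by a deterministic memoryless policy that stops almost surely, and such a policy can be found by linear programming~\cite{A99}. Fix one for each $y=\tau$, and call it the \emph{threshold policy} for $\tau$. Its actions define a commitment, which is arbitrary at states where it halts. Denote its acceptance probability and utility by $q_i(\tau)$ and $u_i(\tau)$. Then
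\begin{equation}\label{eq:line}
u_i(\tau)-y\,q_i(\tau)\ge g_i(\tau)\quad\text{for }y\le\tau,\qquad\text{and}\qquad \tau\, q_i(\tau)\le u_i(\tau)\le\mu_i.
\end{equation}

The function $g_i$ is convex, has slopes in $[-1,0]$, and vanishes for large $y$. So there is a random variable $W_i\ge0$, the \emph{surrogate value}, with $g_i(y)=\E(W_i-y)^+$ for all $y\ge0$. We take the $W_i$ to be independent. When proving guarantees we discard alternatives with $\{i\}\notin\F$. After the next lemma we also discard those with $\mu_i=0$, for which $W_i=0$.

The lemma is Whittle's bound~\cite{W80,BS13,CCHS24}. We include the proof to make clear that it holds for every constraint.

\begin{lemma}\label{lem:whittle}
$\Opt\le\Phi(W)$.
\end{lemma}
\begin{proof}
Define $g_s$ and $W_s$ as above with the MDP started at state $s$. For a joint state $(s_1,\dots,s_n)$, let $\Psi=\Phi(W_{s_1},\dots,W_{s_n})$. By~\eqref{eq:coord}, $\Psi=\E[\alpha+g_{s_i}(\beta)]$, where the law of $(\alpha,\beta)$ does not depend on $s_i$.

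If an action at $s$ has cost $c$ and random successor $s'$, then $g_s(y)\ge\E g_{s'}(y)-c$ for every $y$. Hence, under any policy, $\Psi$ minus the accumulated cost is a supermartingale. A terminal state of value $v$ has surrogate value $v^+$, so halting collects at most $\Psi$. Since $\Psi$ is nonnegative and bounded, the utility is at most its initial value.
\end{proof}

Very small and very large surrogate values are easy to collect. Let
\[\Low=\max_{S\in\F}\mu(S),\qquad \High=\sum_i g_i(2n\mu_i).\]
Note that $\sum_i\mu_i\le n\cdot\Low$.

\begin{lemma}\label{lem:easy}
Let the alternatives commit to independent random thresholds $\tau_i$. If $\Pr[\tau_i=0]\ge\gamma$ for all $i$, then expected utility $\gamma\cdot\Low$ is attainable. If $\Pr[\tau_i=2n\mu_i]\ge\gamma$ for all $i$, then expected utility $\gamma\cdot\High/2$ is attainable.
\end{lemma}
\begin{proof}
For the first claim, take the set defining $\Low$ and run those of its members that have $\tau_i=0$. For the second, run the alternatives with $\tau_i=2n\mu_i$ in order until one accepts. By~\eqref{eq:line}, each accepts with probability at most $1/(2n)$. So each is reached with probability at least $1/2$, and then contributes at least $g_i(2n\mu_i)$.
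\end{proof}

\section{Committing to Random Thresholds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every MDP and every $n$ there is a distribution over threshold policies with the following property. In any CICS instance with $n$ alternatives, if each alternative commits independently according to its distribution, then the best policy with these commitments has expected utility $\Omega(\log\log n/\log n)\cdot\Opt$. In particular, every instance has commitment gap $\Omega(\log\log n/\log n)$.
\end{theorem}

\subsection{The Distribution}

Fix one MDP, drop its index, and rescale so that $\mu=1$. Put
\[\Lambda=\lceil\log 2n\rceil,\qquad b=\lceil\log(2\Lambda^{3/2})\rceil,\qquad G(y)=g(y)+1/n.\]
The function $G$ is nonincreasing and takes values in $[1/n,2]$. The \emph{scales} are the numbers $s=2^j$ for integers $|j|\le\Lambda$. Call a scale $s$ \emph{steep} if
\[G(2^bs)<2^{-\sqrt\Lambda}\,G(s).\]
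The nonnegative terms $\log G(s)-\log G(2^bs)$ telescope to a sum of at most $b\Lambda$. So at most $b\sqrt\Lambda$ scales are steep. Let $p(s)=\Lambda^{1/3}/(9\Lambda)$ for steep scales and $p(s)=1/(9\Lambda)$ for the others. For large $n$,
\[\sum_s p(s)\le\frac{2\Lambda+1+b\Lambda^{5/6}}{9\Lambda}\le\frac13 .\]
The threshold $\tau$ is drawn as follows.
\begin{enumerate}
\item With probability $p(s)$, the alternative receives scale $s$. It then draws an integer $t\ge1$ with probability $2^{-t}$ and sets $\tau=ts$.
\item With probability $1/3$, it sets $\tau=2n$.
\item With the remaining probability, which is at least $1/3$, it sets $\tau=0$.
\end{enumerate}

The random multiplier $t$ lets a fixed threshold imitate a value with an exponential tail. Define
\[m(s)=\tfrac14\min_{t\ge1}2^tG(ts),\qquad \sigma(s)=s/\ln4,\]
where the minimum is over integers.

\begin{lemma}\label{lem:static}
For every $y\ge0$, conditioned on scale $s$,
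\[\E\big(u(\tau)-y\,q(\tau)\big)^+\ge m(s)\,e^{-y/\sigma(s)}-1/n.\]
\end{lemma}
\begin{proof}
Choose $t$ with $(t-1)s\le y\le ts$. By~\eqref{eq:line}, this multiplier alone contributes at least
\[2^{-t}g(ts)\ \ge\ 2^{-t}G(ts)-\tfrac1n\ \ge\ m(s)\,4^{-(t-1)}-\tfrac1n\ \ge\ m(s)\,4^{-y/s}-\tfrac1n.\qedhere\]
\end{proof}

Let $Y^s\geq 0$ be the random variable with
\[\Pr[Y^s>y]=\min\Big\{1,\ \frac{m(s)}{\sigma(s)}\,e^{-y/\sigma(s)}\Big\}\qquad(y\ge 0).\]
Let $Y$ equal $Y^s$ if the alternative receives scale $s$, and $0$ if it receives no scale. Undoing the normalization multiplies $\tau$, $m$, $\sigma$ and $Y$ by $\mu_i$. The error in Lemma~\ref{lem:static} becomes $\delta_i=\mu_i/n$.

\subsection{Scheduling the Commitments}

Let $\Com$ be the expectation, over the thresholds, of the best utility of a policy with the resulting commitments.

\begin{lemma}[after Zhang~\cite{Z26}]\label{lem:exp}
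$\Phi(Y)\le 2\,\Com+2\,\Low$.
\end{lemma}
\begin{proof}
Condition on the scales, but not on the multipliers. Keep only the alternatives that received a scale, and number them so that $\sigma_1\ge\dots\ge\sigma_N$. Consider policies that visit them in this order while maintaining a set $A\in\F$. On reaching $i$, such a policy looks at $\tau_i$. It either skips $i$ or, if $A+i\in\F$, runs the threshold policy and adds $i$ to $A$ if that policy accepts. For each outcome of the thresholds, this is a committing policy.

For feasible $A\subseteq[i-1]$, let $V_i(A)$ be the best expected utility from step $i$ onwards. Put
\[\bar V_i(A)=V_i(A)+\sum_{j\ge i}\delta_j,\qquad O_i(A)=\max\{Y(S):S\subseteq\{i,\dots,N\},\ A\cup S\in\F\}.\]
We prove by backward induction that
\begin{equation}\label{eq:mgf}
\E\, e^{O_i(A)/(2\sigma)}\le e^{\bar V_i(A)/\sigma}\qquad\text{for all }\sigma\ge\sigma_i.
\end{equation}
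For $i=N+1$, both sides equal $1$ for every $\sigma>0$. For $i\le N$, Jensen's inequality reduces the claim to $\sigma=\sigma_i$, and the induction hypothesis applies at this $\sigma$.

If $A+i\notin\F$, then $O_i(A)=O_{i+1}(A)$ and $V_i(A)=V_{i+1}(A)$, so the step is immediate. Otherwise let $y=V_{i+1}(A)-V_{i+1}(A+i)$, which is nonnegative by downward closure. Running $i$ rather than skipping it gains $u_i(\tau_i)-y\,q_i(\tau_i)$. By Lemma~\ref{lem:static},
\[\bar V_i(A)\ge\bar V_{i+1}(A)+m_ie^{-y/\sigma}.\]
On the other side, $O_i(A)=\max\{O_{i+1}(A),\,Y_i+O_{i+1}(A+i)\}$ and $O_{i+1}(A+i)\le O_{i+1}(A)$. Therefore
\[e^{O_i(A)/(2\sigma)}\le e^{O_{i+1}(A)/(2\sigma)}+\big(e^{Y_i/(2\sigma)}-1\big)\,e^{O_{i+1}(A+i)/(2\sigma)}.\]
Integrating the tail of $Y_i$ gives $\E e^{Y_i/(2\sigma)}-1\le m_i/\sigma$. By independence and induction,
\[\E\, e^{O_i(A)/(2\sigma)}\le e^{\bar V_{i+1}(A)/\sigma}\Big(1+\frac{m_i}{\sigma}e^{-y/\sigma}\Big)\le e^{\bar V_i(A)/\sigma}.\]
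This proves~\eqref{eq:mgf}. Jensen's inequality now gives $\E O_1(\emptyset)\le2V_1(\emptyset)+2\sum_i\delta_i$. Finally, average over the scales and use $\sum_i\delta_i\le\Low$.
\end{proof}

\subsection{Comparing with the Surrogate Values}

Let $K=500\Lambda/\log\Lambda$ and $W_i'=(\min\{W_i,2n\mu_i\}-K\mu_i)^+$.

\begin{lemma}\label{lem:dom}
$W_i'\preceq KY_i$ for every $i$.
\end{lemma}
\begin{proof}
Normalize $\mu=1$, fix $y\ge0$, and put $z=y+K$. If $z\ge2n$, then $\E(W'-y)^+=0$. So assume $z<2n$, in which case $\E(W'-y)^+\le G(z)$.

For any $x\geq 0$, integrating the tail gives $\E(Y^s-x)^+\ge\min\{\sigma(s),\,m(s)4^{-x/s}\}$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
K\sum_s p(s)\min\big\{\sigma(s),\ m(s)\,4^{-z/(Ks)}\big\}\ \ge\ G(z).
\end{equation}
In both cases below we use that $2^tG(ts)\ge 2^t/n\ge2\ge G(z)$ for $t>\Lambda$.

\emph{Case 1: $G(z\sqrt\Lambda)\ge2^{-\sqrt\Lambda}G(z)$.} Consider the powers of two $s\in[z/K,\,z/\sqrt\Lambda]$. They lie in $[1,2n]$, so they are scales. There are at least $\lfloor\log(K/\sqrt\Lambda)\rfloor\ge\frac13\log\Lambda$ of them.

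Fix such an $s$. For $t\le\sqrt\Lambda$ we have $G(ts)\ge G(z)$. For $\sqrt\Lambda<t\le\Lambda$ we have $2^tG(ts)\ge2^{\sqrt\Lambda}G(z\sqrt\Lambda)\ge G(z)$. Hence $m(s)\ge G(z)/4$. Also $4^{-z/(Ks)}\ge1/4$ and $\sigma(s)\ge1/\ln4\ge G(z)/16$. The left side of~\eqref{eq:goal} is thus at least
\[K\cdot\frac{\log\Lambda}{3}\cdot\frac1{9\Lambda}\cdot\frac{G(z)}{16}=\frac{500}{432}\,G(z).\]

\emph{Case 2: $G(z\sqrt\Lambda)<2^{-\sqrt\Lambda}G(z)$.} Take the power of two $s\in(z/(2\Lambda),\,z/\Lambda]$. It lies between $250/\log\Lambda$ and $2n$, so it is a scale. It is steep, because $s\le z$ and $2^bs>z\sqrt\Lambda$.

For $t\le\Lambda$ we have $ts\le z$, so again $m(s)\ge G(z)/4$. Moreover $4^{-z/(Ks)}\ge4^{-2\Lambda/K}=\Lambda^{-1/125}$ and $\sigma(s)\ge G(z)/\log\Lambda$. This scale alone contributes at least
\[\frac{500\,\Lambda^{1/3}}{9\log\Lambda}\cdot\min\Big\{\frac1{\log\Lambda},\ \frac{\Lambda^{-1/125}}4\Big\}\cdot G(z),\]
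which exceeds $G(z)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $W_i\le K\mu_i+W_i'+(W_i-2n\mu_i)^+$. Lemmas~\ref{lem:whittle} and~\ref{lem:dom} and Fact~\ref{fact:mono} give
\[\Opt\le K\cdot\Low+K\cdot\Phi(Y)+\High.\]
By Lemma~\ref{lem:easy}, $\Low\le3\,\Com$ and $\High\le6\,\Com$. By Lemma~\ref{lem:exp}, $\Phi(Y)\le8\,\Com$. Hence $\Opt\le12K\cdot\Com$, and $K=O(\log n/\log\log n)$.
\end{proof}

\section{A Matching Hard Instance}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every large integer $D$ there is a CICS instance with $n=D^{12D}$ alternatives and commitment gap at most $110/D$. Its MDPs are identical, and each consists of a single choice among $D$ free actions.
\end{theorem}

Adding worthless alternatives gives commitment gap $O(\log\log n/\log n)$ for every $n$.

\subsection{The Construction}

For $d\ge0$, set
\[k_d=D^{4d},\qquad v_d=1/k_d,\qquad p_d=2^dk_d/n.\]
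Action $d\in[D]$ \emph{succeeds} with probability $p_d$ and then leads to a terminal state of value $v_d$. Otherwise it leads to a terminal state of value $0$. Its mean value is $2^d/n$.

A \emph{node at level} $d\in[D]$ is a sequence $h=(S_1,\dots,S_{d-1})$ of subsets of $[n]$ with $|S_j|\le k_j$. The root is the empty sequence. Let $H_d$ be the set of nodes at level $d$, and let $H=\bigcup_dH_d$. Since $|H_d|\le(n+1)^{2k_{d-1}}$, for large $D$ we have
\begin{equation}\label{eq:count}
\ln(1+|H_d|)\le D^2k_{d-1}\qquad\text{and}\qquad\ln|H|\le D^2k_D.
\end{equation}

Each node $h$ is given a set $Z_h\subseteq[n]$, to be chosen below. For a node $h$ with prefixes $h_1,\dots,h_d=h$, where $h_j\in H_j$, define
\[C(h)=Z_{h_1}\cap\dots\cap Z_{h_{d-1}},\qquad P(h)=C(h)\setminus Z_h,\]
with $C(h)=[n]$ at the root. The set $P(h)$ holds the alternatives available at level $d$. The rest of $C(h)$ passes to the next level.

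A sequence $(S_1,\dots,S_D)$ is \emph{legal} if $|S_d|\le k_d$ and $S_d\subseteq P(h_d)$ for every $d$, where $h_d=(S_1,\dots,S_{d-1})$. The constraint $\F$ consists of all subsets of the unions $S_1\cup\dots\cup S_D$ of legal sequences. Feasible sets have size at most $2k_D$.

A deterministic commitment is a partition $(O_1,\dots,O_D)$ of $[n]$ according to the chosen action. Let $\eta=2^{-D}D^{-2}$ and $M=4^DD^5$. A node $h$ is \emph{skewed} for this commitment if, for some $j$,
\[|C(h)\cap Z_h\cap O_j|>\tfrac12|C(h)\cap O_j|+\eta n.\]

\begin{lemma}\label{lem:sets}
The sets $Z_h$ can be chosen so that:
\begin{enumerate}
\item[(i)] every $h\in H_d$ has $|C(h)|\le2^{2-d}n$ and $|P(h)|\ge2^{-d-1}n$;
\item[(ii)] every deterministic commitment has fewer than $M$ skewed nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $Z_h$ independently and uniformly at random. For $h\in H_d$, the sizes of $C(h)$ and $P(h)$ are binomial with means $2^{1-d}n$ and $2^{-d}n$. By Hoeffding's inequality, (i) fails with probability at most $2|H|\exp(-2\cdot4^{-D-1}n)$. This is $o(1)$ by~\eqref{eq:count}.

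For (ii), fix a commitment and expose the $Z_h$ in order of level. Given the earlier sets, each node is skewed with probability at most $De^{-2\eta^2n}$. So any $M$ given nodes are all skewed with probability at most $(De^{-2\eta^2n})^M$. By~\eqref{eq:count}, $D|H|\le e^{\eta^2n}$. A union bound over commitments and sets of $M$ nodes shows that (ii) fails with probability at most
\[D^n\big(|H|De^{-2\eta^2n}\big)^M\le D^ne^{-\eta^2Mn}=D^ne^{-Dn}=o(1).\qedhere\]
\end{proof}

\subsection{Adaptive versus Committing Policies}

Fix sets as in Lemma~\ref{lem:sets}. The next two lemmas prove Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:adaptive}
$\Opt\ge D/5$.
\end{lemma}
\begin{proof}
For $d=1,\dots,D$, apply action $d$ to the members of $P(h_d)$, one at a time. Stop when $k_d$ have succeeded or none remain, and let $S_d$ be the successes. The sets $P(h_1),\dots,P(h_D)$ are disjoint, so no alternative is used twice. The resulting sequence is legal.

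Given $h_d$, the number of members of $P(h_d)$ that would succeed is binomial, with mean at least $k_d/2$ by (i). By Chebyshev's inequality, it is at least $k_d/4$ with probability at least $1-8/k_d\ge4/5$. Each level therefore earns at least $1/5$.
\end{proof}

\begin{lemma}\label{lem:commit}
Every committing policy has utility at most $22$.
\end{lemma}
\begin{proof}
Each MDP has one decision, so a randomized commitment is a mixture of deterministic ones. Fix a deterministic commitment and let $X_e$ be the terminal value of alternative $e$. It suffices to show that $\Phi(X)\le22$.

Let $\mathcal N$ consist of the root and the skewed nodes, so that $|\mathcal N|\le M$. We first define three kinds of error terms.
\begin{itemize}
\item Let $T$ be the sum, over all $(S_1,\dots,S_{b-1})\in\mathcal N$, of $X(S_1\cup\dots\cup S_{b-1})$. Then $\E T\le M\cdot2k_D\cdot2^D/n\le1$.
\item For $h\in\mathcal N$ at level $b$, let $L(h)=X\big(C(h)\cap(O_1\cup\dots\cup O_b)\big)$. By (i), $\E L(h)\le 2^{2-b}n\cdot2^b/n=4$. Put $\Delta_0=\max_{h\in\mathcal N}(L(h)-8)^+$. By Fact~\ref{fact:max}, $\E\Delta_0\le v_1\ln(M+1)\le1$.
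\item For $j\in[D]$ and $h\in H_j$, the mean of $X(C(h)\cap O_j)$ is $\nu(h)=2^j|C(h)\cap O_j|/n$. Put $\Delta_j=\max_{h\in H_j}\big(X(C(h)\cap O_j)-2\nu(h)\big)^+$. By Fact~\ref{fact:max} and~\eqref{eq:count}, $\E\Delta_j\le v_jD^2k_{j-1}=D^{-2}$.
\end{itemize}

Now fix the values $X$ and any legal sequence, with nodes $h_1,\dots,h_D$. Let $b$ be the largest level with $h_b\in\mathcal N$. The sets $S_1,\dots,S_{b-1}$ have total value at most $T$. Every other selected alternative lies in $S_d\cap O_j$ for some $d\ge b$ and some $j$. We split these into three groups.
\begin{enumerate}
\item Those with $j>d$ have total value at most $\sum_dk_dv_{d+1}=D^{-3}\le1$.
\item Those with $j\le b$ lie in $C(h_b)$, so their total value is at most $L(h_b)\le8+\Delta_0$.
\item Those with $b<j\le d$ lie in $C(h_j)\cap O_j$, so their total value is at most $\sum_{j>b}(2\nu(h_j)+\Delta_j)$.
\end{enumerate}

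The third group is empty if $b=D$. Otherwise, no node after $h_b$ is skewed, and $C(h_{d+1})=C(h_d)\cap Z_{h_d}$. So for every $j>b$,
\[|C(h_j)\cap O_j|\le2^{b+1-j}\,|C(h_{b+1})\cap O_j|+2\eta n.\]
The sets $O_j$ are disjoint. Summing over $j$ and using (i),
\[\sum_{j>b}\nu(h_j)\le\frac{2^{b+1}|C(h_{b+1})|}{n}+2^{D+2}\eta\le4+\frac4{D^2}\le5.\]
Thus every feasible set has value at most $19+T+\sum_{j=0}^D\Delta_j$. The expectation of this bound is at most $22$.
\end{proof}

\subsection{Consequences}

\paragraph{The number of actions.} If every MDP is a single choice among $D$ actions, then committing uniformly at random earns $\Opt/D$. To see this, simulate the optimal policy, take an action for real when it matches the commitment, and otherwise sample its outcome privately. Theorem~\ref{thm:lower} shows that this trivial guarantee is tight up to a constant.

\paragraph{Pure information acquisition.} In~\cite{CCHS24}, terminal values must be posterior means of a hidden value. Our bound holds under this requirement too. Let the hidden value $\xi\in\{0,v_D,\dots,v_1\}$ satisfy $\Pr[\xi\ge v_d]=p_d$. Let action $d$ reveal whether $\xi\ge v_d$, as in the threshold tests of Hoefer and Schewior~\cite{HS23}.

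We have $\E[\xi;\,\xi\ge v_d]\le\sum_{j\le d}v_jp_j\le2v_dp_d$, so the posterior mean after a success lies in $[v_d,2v_d]$. After a failure it is at most $\E\xi\le2^{D+1}/n$, and such values add at most $1$ to any feasible set. Committing policies therefore earn at most $45$, while $\Opt\ge D/5$ still holds.

\paragraph{Posted prices.} Let each alternative be a buyer whose value is distributed as $\xi$. Then action $d$ is an offer at price $v_d$, and other prices are dominated. The policy of Lemma~\ref{lem:adaptive} accepts every success immediately, so it is a sequential posted-price mechanism. Hence, in downward-closed environments, prices fixed in advance can lose a factor $\Omega(\log n/\log\log n)$ in revenue against adaptive prices, even with i.i.d.\ buyers.

\section{Computing a Committing Policy}\label{sec:eff}

An \emph{optimization oracle} takes $w\in\mathbb R^n_{\ge0}$ and returns a set $S\in\F$ that maximizes $w(S)$.

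\begin{theorem}\label{thm:eff}
Given an optimization oracle, a randomized polynomial-time committing policy achieves expected utility $\Omega(1/\log n)\cdot\Opt$. If all MDPs are Markov chains, the ratio improves to $\Omega(\log\log n/\log n)$.
\end{theorem}

\subsection{Optimizing against One Sample}

Consider \emph{tokens} $1,\dots,N$ with weights $w_1\ge\dots\ge w_N>0$, each belonging to an alternative. A set of tokens is feasible if they belong to distinct alternatives that form a set in $\F$.

A random set $Q$ of tokens is \emph{active}. Activity is independent across alternatives but may be correlated within one. Let $x_k=\Pr[k\in Q]$, and let $f_k$ be the probability that $k$ is the first active token of its alternative. Probing a token reveals whether it is active, and an active probed token must be accepted.

The algorithm first draws a sample $R$ that contains each token $k$ independently with probability $r_k$. Let $\Gamma$ be the expected maximum weight of a feasible subset of $R$. For feasible $A\subseteq[k]$, put
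\[V_k(A)=\max\{w(S):S\subseteq R\setminus[k],\ A\cup S\text{ feasible}\}.\]
For feasible $A\subseteq[k-1]$, put
\[z_k(A)=\big(w_k+V_k(A+k)-V_k(A)\big)^+\]
if $A+k$ is feasible, and $z_k(A)=0$ otherwise. Then $0\le z_k(A)\le w_k$, and $z_k(A)$ depends on $R$ only through $R\setminus[k]$.

Starting from $A_0=\emptyset$, the algorithm probes token $k$ exactly when $z_k:=z_k(A_{k-1})$ is positive. Let $A_k$ be the accepted set after step $k$, and let $\Alg=\E w(A_N)$. Each $V_k(A)$ takes one oracle call: give the alternatives in $A$ a very large weight, and give each other alternative the weight of its heaviest token in $R\setminus[k]$. Feasibility is tested in the same way.

\begin{lemma}\label{lem:sample}
If $r_k\le Lf_k$ for all $k$, then for every $\theta\ge1$,
\[\Gamma\le\Big(1+\frac{Le^\theta+\ln n}{\theta}\Big)\Alg+\frac1n\sum_kw_kx_k.\]
\end{lemma}
\begin{proof}
Write $R_k$ and $Q_k$ for the membership indicators. We have $V_{k-1}(A)=V_k(A)+R_kz_k(A)$. Accepting token $k$ lowers $V_k$ by less than $w_k$. Telescoping from $V_0(\emptyset)$ to $V_N(A_N)=0$ gives
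\begin{equation}\label{eq:tele}
\Gamma\le\Alg+\E\sum_kR_kz_k.
\end{equation}

Next, let $z_k'$ be the value that $z_k$ would take if all tokens of $k$'s alternative were inactive. If an earlier token of that alternative is accepted, then $z_k=0$. Otherwise the two runs agree before step $k$, and $z_k=z_k'$. The latter holds in particular when $k$ is the first active token of its alternative, an event independent of $z_k'$. Hence $\E[Q_kz_k]\ge f_k\E z_k'\ge f_k\E z_k$. Since $\sum_kQ_kz_k\le w(A_N)$,
\begin{equation}\label{eq:mass}
\sum_kr_k\E z_k\le L\cdot\Alg.
\end{equation}

It remains to control the dependence between $R_k$ and $z_k$. Fix $a>0$, and let $[m]$ be the set of tokens heavier than $a$. For a fixed feasible $B\subseteq[m]$, define
\[\Xi_B=\exp\Big(\sum_{k\le m}\mathbf 1\big[z_k(B\cap[k-1])>a\big]\,(\theta R_k-e^\theta r_k)\Big).\]
The $k$-th indicator depends only on $R\setminus[k]$, and $\E e^{\theta R_k}\le\exp(e^\theta r_k)$. Integrating out $R_1,R_2,\dots,R_m$ in this order gives $\E\Xi_B\le1$.

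Also $\Pr[A_m=B\mid R]\le\Pr[B\subseteq Q]=\prod_{k\in B}x_k$. Therefore
\[\E\big[n^{-|A_m|}\,\Xi_{A_m}\big]\le\sum_B\prod_{k\in B}\frac{x_k}n\le\exp\Big(\frac1n\sum_{k\le m}x_k\Big).\]
Tokens after $m$ have $z_k\le a$, so Jensen's inequality yields
\[\theta\,\E\sum_kR_k\mathbf 1[z_k>a]\le e^\theta\sum_kr_k\Pr[z_k>a]+\ln n\cdot\E|A_m|+\frac1n\sum_{k\le m}x_k.\]
Integrating over $a>0$ and applying~\eqref{eq:mass} gives
\[\theta\,\E\sum_kR_kz_k\le(Le^\theta+\ln n)\Alg+\frac1n\sum_kw_kx_k.\]
Together with~\eqref{eq:tele}, this proves the lemma.
\end{proof}

\subsection{From Tokens to Policies}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Give alternative $i$ one token for each threshold $\tau=2^j\mu_i$ with $0\le j\le\Lambda$, where $\Lambda=\lceil\log2n\rceil$. Let $\hat Y_i$ be the weight of its heaviest token in $R$, or $0$ if there is none. Then $\Gamma=\Phi(\hat Y)$. In both settings we will arrange that
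\begin{equation}\label{eq:need}
(\min\{W_i,2n\mu_i\}-\mu_i)^+\preceq2\hat Y_i\qquad\text{and}\qquad\sum_{k\text{ of }i}w_kx_k\le2\mu_i,
\end{equation}
and that the token algorithm can be run as a committing policy with utility at least $\Alg$. Lemmas~\ref{lem:whittle} and~\ref{lem:sample} then give
\[\Opt\le\Low+2\Gamma+\High\le5\,\Low+\High+2\Big(1+\frac{Le^\theta+\ln n}{\theta}\Big)\Alg.\]
With $\gamma=1$, the two policies of Lemma~\ref{lem:easy} run in polynomial time. Our policy picks uniformly at random among these two and the token algorithm.

\emph{General MDPs.} Each alternative commits to one of its $L=\Lambda+1$ thresholds uniformly at random. Tokens with $g_i(\tau)=0$ are dropped. The token for $\tau$ has $w_k=u_i(\tau)/q_i(\tau)$ and $r_k=q_i(\tau)$. It is active if $\tau$ is the chosen threshold and its threshold policy would accept. Thus $x_k=f_k=r_k/L$, and $\sum_{k\text{ of }i}w_kx_k\le\mu_i$ by~\eqref{eq:line}.

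To probe a token, run its threshold policy if it is the chosen one, and otherwise do nothing. Each MDP is run at most once, and the decision to run it is independent of its transitions. A run therefore contributes $u_i(\tau)=q_i(\tau)w_k$ in expectation, and the utility is exactly $\Alg$.

For the first part of~\eqref{eq:need}, it suffices to consider $y\geq0$ with $y+\mu_i<2n\mu_i$. Let $\tau$ be the largest threshold that is at most $y+\mu_i$. Then $\tau\ge y/2$, so by~\eqref{eq:line},
\[\E(2\hat Y_i-y)^+\ge g_i(\tau)\ge g_i(y+\mu_i),\]
as required. Taking $\theta=1$ gives the ratio $\Omega(1/\log n)$.

\emph{Markov chains.} Here $W_i$ is the positive part of the usual surrogate value of the chain, whose distribution is efficiently computable~\cite{DTW03,GJSS19}. We use the following reduction from~\cite[Section 5]{CCD25}. Consider an algorithm that repeatedly tests whether $W_i\ge\tau$, for $i$ and $\tau>0$ of its choice, and accepts $i$ whenever the answer is yes. It can be run efficiently as a policy whose utility equals the expected sum of the accepted $W_i$.

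Give the token for $\tau$ weight $\tau$, and call it active if $W_i\ge\tau$. By the reduction, the token algorithm has utility at least $\Alg$. Moreover $\sum_\tau\tau\Pr[W_i\ge\tau]\le2\E W_i=2\mu_i$.

For the largest threshold, set $r_k=f_k$. For the others, set $r_k=\Pr[W_i\ge\tau\mid W_i<2\tau]$, which is at most $2f_k$ by Markov's inequality. Then $\hat Y_i$ is distributed as $W_i$ rounded down to a threshold, or to $0$ if $W_i<\mu_i$. So~\eqref{eq:need} holds. Taking $L=2$ and $\theta=\ln\ln n$ gives the ratio $\Omega(\log\log n/\log n)$.
\end{proof}

\section{Efficient Policies Cannot Do Better}\label{sec:oracle}

\begin{theorem}\label{thm:oracle}
Consider any randomized algorithm for CICS that accesses $\F$ through at most $\exp(n^{1/5})$ queries to an optimization oracle. On some instance its expected utility is $O(\log\log n/\log n)\cdot\Opt$. This holds even if the alternatives are identical Pandora's boxes with values in $\{0,1\}$.
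\end{theorem}

Let $k=\lfloor n^{1/4}\rfloor$ and $a=\lfloor\log n/\log\log n\rfloor$. Each box costs $1/(2a)$ to open. It contains $1$ with probability $1/a$ and $0$ otherwise. Put
\[t=2ka,\qquad \varepsilon=(e^2a)^{-k},\qquad N=\lceil n^2/\varepsilon\rceil,\qquad j=\lceil7k\ln a/\ln n\rceil.\]
For large $n$ we have $\ln N\le2k\ln a$ and $j=O(k/a)$.

We first construct a family of decoy sets. It answers almost every query, yet it is worth little to a policy that has to pay for opening boxes.

\begin{lemma}\label{lem:net}
There are $k$-subsets $S_1,\dots,S_N$ of $[n]$ such that:
\begin{enumerate}
\item[(i)] for every $w\in\mathbb R^n$, at most an $\varepsilon$ fraction of all $k$-subsets $S$ satisfy $w(S)>\max_rw(S_r)$;
\item[(ii)] for every $T\subseteq[n]$ with $|T|\le t$, at most $t$ indices $r$ satisfy $|S_r\cap T|\ge j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw the sets independently and uniformly at random. Halfspaces in $\mathbb R^n$ have VC dimension $n+1$. By the Sauer--Shelah lemma, they cut out at most $n^{k(n+1)}+1\le e^{n^2/2}$ distinct families of $k$-subsets. A family of density greater than $\varepsilon$ is missed by all $S_r$ with probability at most $e^{-\varepsilon N}\le e^{-n^2}$. So with probability $1-o(1)$, no such family is missed. The family in (i) is cut out by a halfspace and is missed by definition, so (i) follows.

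For (ii), it suffices to consider $|T|=t$. For fixed $T$ and $r$,
\[\Pr[|S_r\cap T|\ge j]\le(kt/n)^j\le n^{-j/3}\le\frac1{nN}.\]
Hence $t+1$ such indices exist with probability at most $n^{-(t+1)}$. There are at most $n^t$ choices of $T$, so (ii) fails with probability at most $1/n$.
\end{proof}

Let $\F_0$ consist of all subsets of the sets $S_r$.

\begin{lemma}\label{lem:decoy}
Under $\F_0$, the positive part of any policy's value minus cost has expectation $O(k/a)$.
\end{lemma}
\begin{proof}
The selected value is at most $k$, which is the cost of opening $t$ boxes. So it suffices to bound the largest value available in a feasible set among the first $t$ boxes opened.

Say that index $r$ becomes \emph{live} when the $j$-th box of $S_r$ is opened. By Lemma~\ref{lem:net}(ii), at most $t$ indices become live. Number them in the order in which this happens. Let $Y_\ell$ count the ones found afterwards in the $\ell$-th live set, with $Y_\ell=0$ if there is no such set.

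Given the history up to that moment, $Y_\ell$ is stochastically dominated by $\mathrm{Bin}(k,1/a)$. So $\E e^{Y_\ell}\le e^{2k/a}$, and therefore $\E\max_\ell Y_\ell\le2k/a+\ln t$. Every feasible set has value at most $j+\max_\ell Y_\ell$, whose expectation is $O(k/a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For $U\subseteq[n]$ with $|U|=ka$, let
\[\F_U=\F_0\cup\{S\subseteq U:|S|\le k\}.\]
Under $\F_U$, open the boxes of $U$ until $k$ ones are found or none remain. The expected number of ones found is $\E\min\{k,\mathrm{Bin}(ka,1/a)\}\ge k/2$. Each opening costs half of its expected value, so $\Opt\ge k/4$.

Fix an oracle for $\F_0$. Let the oracle for $\F_U$ return the same answer whenever that answer is optimal for $\F_U$. Draw $U$ uniformly at random, and run the algorithm on $\F_0$ and on $\F_U$ with the same coins and box contents. The two runs differ only if, for some query $w$ made in the run on $\F_0$, a $k$-subset $S\subseteq U$ has $w(S)>\max_rw(S_r)$.

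The run on $\F_0$ is independent of $U$. By Lemma~\ref{lem:net}(i), each of its queries has this property with probability at most
\[\binom{ka}{k}\varepsilon\le(ea)^k\varepsilon=e^{-k}.\]
The runs therefore differ with probability at most $\exp(n^{1/5}-k)\le e^{-k/2}$. The value collected never exceeds $k$. By Lemma~\ref{lem:decoy}, the expected utility on $\F_U$, averaged over $U$, is at most $O(k/a)+ke^{-k/2}=O(k/a)$. So for some $U$ it is $O(1/a)\cdot\Opt$.
\end{proof}

\end{document}
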